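\documentclass[letterpaper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hypergf}{{}_{2}F_{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\title{Quasinormal modes of massive and massless $p$-form fields in $D$-dimensional topological black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine in closed form the quasinormal frequencies, with their multiplicities, of $p$-form fields of any mass in the $D$-dimensional topological black holes with metric function $f=(r^2-r_+^2)/L^2$. The horizon can be any closed oriented Riemannian manifold. The main step is an invertible change of variables that decouples the two mixed polarizations of the massive field. We prove that the modes are complete and that they give the late time expansion of every smooth solution to all orders, and we find the optimal decay rate. For the electromagnetic field in five dimensions we show that the vector type instability suggested in earlier work cannot occur with finite energy. We also show that, in the one-parameter family of reflecting boundary conditions for the scalar type field, exactly one leaves the black holes of all sizes stable.
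\end{abstract}

\section{Introduction}
\label{s: intro}

A perturbed black hole returns to equilibrium through damped oscillations, its quasinormal modes (QNM). The quasinormal frequencies (QNF) are fixed by the geometry, the field equation and the boundary conditions. They serve to test classical stability, and for asymptotically anti-de Sitter black holes they give the relaxation times of the dual thermal states \cite{Berti}, \cite{Horowitz}.

Few spectra are known in closed form. Several of them belong to the black holes with $f=(r^2-r_+^2)/L^2$, a family that contains the static BTZ black hole, the massless topological black holes and the Chern-Simons black holes. The BTZ spectra, including that of the massive vector field, are given in Ref.\ \cite{BSS}. For the massless topological black holes the Klein-Gordon, gravitational and electromagnetic QNF were found in Refs.\ \cite{Aros}--\cite{LopezOrtega}. Oliva and Troncoso \cite{Oliva} carried the Klein-Gordon and electromagnetic results to the whole family by a rescaling (see also \cite{Gonzalez}, \cite{Becar}). For the Rindler-AdS member of the family, Ahn et al.\ \cite{Ahn} computed the two-point functions of scalar and vector operators, whose poles locate the frequencies for spin zero and one.

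G\'omez-Navarro and L\'opez-Ortega \cite{GL} studied in detail the electromagnetic field in the five-dimensional black holes with a horizon of constant curvature. They obtained the vector type and scalar type QNF and left two matters unsettled. Their vector type modes would grow if a hyperbolic base manifold had vector harmonics with sufficiently small eigenvalues. Their scalar type spectrum rests on a modified boundary condition, chosen because the usual one does not select discrete frequencies.

For massive fields with spin the difficulty is that two polarizations are coupled. In Schwarzschild-anti-de Sitter black holes the coupled system is treated numerically \cite{Lopes}. As far as we know, the spectrum of a massive $p$-form of general degree has not been found exactly in a black hole with $D\geq4$. Moreover, a list of frequencies does not by itself show that a general perturbation decays, since the perturbation contains infinitely many harmonics.

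Here we solve these problems for the whole family, in every dimension, for every degree and mass, and with no curvature assumption on the horizon. The spectrum is given in Eq.\ (\ref{e: spectrum}), the late time expansion in Eq.\ (\ref{e: expansion}) and the optimal decay rate in Eq.\ (\ref{e: rate}). The frequencies of Ref.\ \cite{GL} are the case $D=5$, $p=1$, $m=0$, and we settle the two matters left open there.

Some of our tools are borrowed. The harmonic decomposition follows Kodama and Ishibashi \cite{Kodama} (see \cite{Yoshida} for massless forms). We define the QNM by regularity at the horizon, as Warnick does \cite{Warnick}, and our decay estimate is a relative of the commuted red-shift estimates used in that work. The decoupling is suggested by the ambient space description of fields in anti-de Sitter space \cite{Fronsdal}. Our master equation also governs spherical waves in the de Sitter static patch, a relation pointed out for the BTZ black hole in Ref.\ \cite{Anninos}. In de Sitter space Hintz and Xie \cite{Hintz} obtained the QNM from Taylor expansions, and for the P\"oschl-Teller potential the completeness of the QNM was studied by Beyer \cite{Beyer}.

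In Sect.\ \ref{s: equations} we reduce the field equations to two dimensions, and in Sect.\ \ref{s: black holes} we describe the black holes and the boundary conditions. The QNF are calculated in Sects.\ \ref{s: vector} and \ref{s: scalar}. Completeness and decay are proved in Sect.\ \ref{s: decay}. Sect.\ \ref{s: five} returns to the electromagnetic field in five dimensions, and Sect.\ \ref{s: discussion} collects some consequences.

\section{Field equations}
\label{s: equations}

We consider spacetimes of dimension $D=n+2\geq3$ with line element
\begin{equation} \label{e: warped}
 \dd s^2=g_{ab}(x)\,\dd x^a\dd x^b+r^2(x)\,\dd\Sigma^2 ,
\end{equation}
where $\Sigma$ is a closed oriented Riemannian manifold of dimension $n$. We write $D_a$ and $\epsilon$ for the covariant derivative and the volume form of the two-dimensional metric $g_{ab}$. A $p$-form $A$ of mass $m>0$ and the field strength $F$ of a massless $p$-form obey, respectively,
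\begin{equation} \label{e: field equations}
 \delta\,\dd A+m^2A=0 \qquad\quad\textrm{and}\qquad\quad \dd F=0,\quad \delta F=0 ,
\end{equation}
where $\delta$ is minus the divergence. For $p=1$ these are the Proca and Maxwell equations. We define
\begin{equation}
 \mu=\frac{D-1}{2}-p .
\end{equation}

For $m>0$ the map $A\mapsto *\dd A$ is a bijection onto the solutions of degree $n+1-p$, with inverse $\pm m^{-2}{*\dd}$, and it changes $\mu$ into $-\mu$. For $m=0$ the map $F\mapsto *F$ changes $p$ into $n-p$ and $\mu$ into $1-\mu$. We take $1\leq p\leq n$ if $m>0$, and $1\leq p\leq n/2$ (so that $\mu\geq1/2$) if $m=0$. The other propagating forms are dual to these or to a Klein-Gordon field.

By the Hodge theorem, the forms on $\Sigma$ have an orthogonal basis of eigenforms of the Hodge Laplacian. It consists of harmonic forms $Y$, with eigenvalue $\lambda=0$, of coexact forms $Y$, with $\lambda>0$, and of the derivatives $\dd Y$ of the latter. For a form $\sigma$ on the two-dimensional space and a $q$-form $Y$ on $\Sigma$ we have
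\begin{equation} \label{e: star}
 *(\sigma\wedge Y)=\pm\, r^{n-2q}\,(*_2\sigma)\wedge(*_\Sigma Y) .
\end{equation}
Hence for each $Y$ the forms $\sigma\wedge Y+\sigma'\wedge\dd Y$ make up a space that is invariant under $\dd$ and $\delta$, and we can solve Eqs.\ (\ref{e: field equations}) in each space separately. We meet repeatedly the equation
\begin{equation} \label{e: weighted}
 r^{-\beta}D^a\left(r^\beta D_a\phi\right)-\left(\tilde m^2+\frac{\lambda}{r^2}\right)\phi=0 ,
\end{equation}
with constants $\beta$ and $\tilde m^2$. There are three types of propagating fields, which we name after the case $p=1$.

\emph{Vector type.} Here $Y$ is coexact or harmonic of degree $p$. Then $A=\phi Y$, and for $m=0$ the equation $\dd F=0$ gives $F=\dd(\phi Y)$. In both cases $\phi$ solves Eq.\ (\ref{e: weighted}) with $\beta=2\mu-1$ and $\tilde m=m$.

\emph{Scalar type.} Here $Y$ is coexact of degree $p-1$. For $m=0$ the dual field is of vector type, $*F=\dd(Q\,{*_\Sigma\dd Y})$, so $Q$ solves Eq.\ (\ref{e: weighted}) with $\beta=1-2\mu$ and $\tilde m=0$. For $m>0$ we have $A=W\wedge Y+\chi\,\dd Y$, with a one-form $W$ and a function $\chi$, and $\dd A=\dd W\wedge Y+(\dd\chi-W)\wedge\dd Y$. With $\beta=2\mu+1$ the field equations are
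\begin{align}
 D^b\left[r^\beta(D_bW_a-D_aW_b)\right]+\lambda r^{\beta-2}(D_a\chi-W_a)&=m^2r^\beta W_a , \label{e: W}\\
 D^a\left[r^{\beta-2}(D_a\chi-W_a)\right]&=m^2r^{\beta-2}\chi . \label{e: chi}
\end{align}
Since $m>0$ and $\lambda>0$, the divergence of Eq.\ (\ref{e: W}) shows that Eq.\ (\ref{e: chi}) can be replaced by
\begin{equation} \label{e: constraint}
 \lambda\chi=r^{2-\beta}D^a\left(r^\beta W_a\right) .
\end{equation}

\emph{Monopole type} (only for $m>0$). Here $Y$ is harmonic of degree $p-1$ or coexact of degree $p-2$. Let $Y'=Y$ in the first case and $Y'=\dd Y$ in the second, so that $Y'$ runs over the closed eigenforms of degree $p-1$. The dual field $*\dd A=\phi\,{*_\Sigma Y'}$ is of vector type, so $\phi$ solves Eq.\ (\ref{e: weighted}) with $\beta=-2\mu-1$ and $\tilde m=m$.

The remaining spaces carry no waves. For $m>0$ they come from $Y$ harmonic of degree $p-2$ or coexact of degree $p-3$. There $\dd A=0$, and hence $A=0$. For $m=0$ a coexact $Y$ of degree $p+1$ or $p-2$ gives $F=0$. A harmonic $Y$ of degree $p+1$ or $p-1$ gives only the constant multiples of the static fields
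\begin{equation} \label{e: static}
 F=Y \quad\textrm{(magnetic)},\qquad\qquad F=r^{-2\mu-1}\epsilon\wedge Y \quad\textrm{(Coulomb)} .
\end{equation}

\section{$D$-dimensional topological black holes}
\label{s: black holes}

The black holes that we study are
\begin{equation} \label{e: black hole}
 \dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Sigma^2,\qquad\qquad f=\frac{r^2-r_+^2}{L^2},
\end{equation}
with Hawking temperature $T_H=r_+/(2\pi L^2)$. In odd dimensions they solve Chern-Simons gravity for an arbitrary base manifold \cite{Dotti}, \cite{Oliva}. The metrics of Ref.\ \cite{GL} have $D=5$, a base of constant curvature $K$, $L^2=-3/\Lambda$ and $r_+^2/L^2=|K\pm\sqrt{c_0}|$.

Rescaling $t$, $r$, the metric of $\Sigma$ and the unit of length, we set $L=r_+=1$. Physical units are restored by
\begin{equation} \label{e: units}
 \omega\to\frac{\omega}{2\pi T_H},\qquad\quad m\to mL,\qquad\quad \lambda\to\frac{\lambda L^2}{r_+^2} .
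\end{equation}
We put $\nu=\sqrt{\mu^2+m^2}$ and use the coordinates
\begin{equation}
 z=\frac1r,\qquad t_*=t+\tfrac12\ln(1-z^2),\qquad \tau=\ee^{-t_*},\qquad y=z\tau ,
\end{equation}
in which
\begin{equation} \label{e: Poincare}
 g_{ab}\,\dd x^a\dd x^b=\frac{-\dd\tau^2+\dd y^2}{y^2},\qquad\qquad r=\frac{\tau}{y} .
\end{equation}
They are regular at the future horizon $z=1$, and infinity is at $z=0$.

The metric (\ref{e: Poincare}) is that of two-dimensional anti-de Sitter space, with $R_{ab}=-g_{ab}$. The functions
\begin{equation}
 X_+=\ee^{t}\sqrt f=\frac1y,\qquad\qquad X_-=\ee^{-t}\sqrt f=\frac{\tau^2-y^2}{y}
\end{equation}
and $r$ are the linear coordinates of its embedding as the quadric $r^2-X_+X_-=1$. They satisfy
\begin{equation} \label{e: Hessian}
 D_aD_b\,r=r\,g_{ab},\qquad D_aD_bX_\pm=X_\pm g_{ab},\qquad D^ar\,D_aX_\pm=rX_\pm .
\end{equation}
Also $\dd X_+\wedge\dd X_-=2\tau y^{-3}\,\dd\tau\wedge\dd y$ never vanishes.

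We call a function \emph{regular} if it is smooth in $t_*$, in $Z=z^2\in[0,1]$ and on $\Sigma$. We call a solution \emph{admissible} if it has the form
\begin{equation} \label{e: admissible}
 A=z^{\mu+\nu}\left(A_1+z\,\dd z\wedge A_2\right)\qquad\textrm{or}\qquad F=z^{2\mu}\left(F_1+\frac{\dd z}{z}\wedge F_2\right),
\end{equation}
for $m>0$ and $m=0$ respectively, where $A_i$ and $F_i$ do not contain $\dd z$ and have regular components. These expressions keep their form when $(t_*,z)$ are replaced by $(\tau,y)$. They contain two boundary conditions.
\begin{description}
 \item[i)] The field is smooth at the future horizon. This is the ingoing condition.
 \item[ii)] The field has the normalizable fall-off at infinity. For $m=0$ and $D=2p+2$ this is the condition of a perfect conductor.
\end{description}
Among the fields (\ref{e: static}) only the Coulomb fields are admissible.

A QNM of frequency $\omega$ is a nonzero admissible solution with time dependence $\ee^{-i\omega t_*}$, and $-\im\omega$ is its damping rate. In a \emph{generalized} QNM the exponential may be multiplied by a polynomial in $t_*$. The multiplicity of $\omega$ is the dimension of the space of its generalized QNM.

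\section{Quasinormal frequencies of the vector type and monopole type fields}
\label{s: vector}

In the coordinates (\ref{e: Poincare}), Eq.\ (\ref{e: weighted}) reads
\begin{equation}
 \left(\partial_\tau^2+\frac{\beta}{\tau}\partial_\tau+\frac{\lambda}{\tau^2}\right)\phi=\left(\partial_y^2-\frac{\beta}{y}\partial_y-\frac{\tilde m^2}{y^2}\right)\phi .
\end{equation}
We substitute
\begin{equation} \label{e: substitution}
 \phi=z^{(1+\beta)/2+\alpha}\,\Psi,\qquad \alpha^2=\tilde m^2+\frac{(\beta+1)^2}{4},\qquad k^2=\lambda-\frac{(\beta-1)^2}{4} .
\end{equation}
Since $\tau\partial_\tau=-\partial_{t_*}-z\partial_z$ and $y\partial_y=z\partial_z$, we obtain the master equation
\begin{equation} \label{e: master}
 (\cT^2+k^2)\Psi=\cB\Psi ,
\end{equation}
where
\begin{equation}
 \cT=\partial_{t_*}+z\partial_z+1+\alpha,\qquad \cB=\partial_z^2+\frac{2\alpha+1}{z}\partial_z=4Z^{-\alpha}\partial_Z Z^{1+\alpha}\partial_Z .
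\end{equation}
In all our applications $k^2$ is real and $\alpha\geq-1/2$. We now find all the regular generalized modes of Eq.\ (\ref{e: master}).

For a time dependence $\ee^{-i\omega t_*}$ the equation is hypergeometric in $Z$. One solution is
\begin{equation} \label{e: hypergeometric}
 \ee^{-i\omega t_*}\,\hypergf(a_+,a_-;1+\alpha;Z),\qquad\qquad a_\pm=\tfrac12(1+\alpha-i\omega\pm ik) .
\end{equation}
A second solution behaves as $Z^{-\alpha}$, or as $\ln Z$ if $\alpha=0$, and is not regular. Thus each frequency has at most one regular mode, up to a factor. For large $\im\omega$ we have $\re a_\pm>0$ and $\re(1+\alpha-a_+-a_-)=-\im\omega<0$, so the function (\ref{e: hypergeometric}) is unbounded at $Z=1$ (\cite{NIST}, Eq.\ 15.4.23). For such $\omega$ there is no regular mode. There is no generalized mode either, because the coefficient of its highest power of $t_*$ would give a mode.

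From $\cB\,\cT=(\cT+2)\cB$ we see that
\begin{equation} \label{e: ladder}
 \Psi\mapsto\ee^{2t_*}\cB\Psi
\end{equation}
sends regular solutions to regular solutions. It changes the frequency $\omega$ into $\omega+2i$. Therefore a regular generalized mode is annihilated by a power of $\cB$, and so it is a polynomial in $Z$. For $\Psi=\sum_l c_l(t_*)Z^l$, Eq.\ (\ref{e: master}) becomes
\begin{equation} \label{e: triangular}
 (\partial_{t_*}+i\omega_l^+)(\partial_{t_*}+i\omega_l^-)\,c_l=4(l+1)(l+1+\alpha)\,c_{l+1} ,
\end{equation}
where
\begin{equation} \label{e: master QNF}
 \omega_j^\pm=\pm k-i(2j+1+\alpha),\qquad\qquad j=0,1,2,\dots
\end{equation}
On the polynomials of degree less than $J$ this is a triangular system with constant coefficients, and its characteristic frequencies are the $\omega_j^\pm$ with $j<J$.

We conclude that the frequencies of the master equation are exactly the numbers (\ref{e: master QNF}), and that the multiplicity of each is the number of times it appears in that list. The modes are
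\begin{equation} \label{e: modes}
 \Psi=\ee^{-i\omega_j^\pm t_*}\,\hypergf(-j,-j\mp ik;1+\alpha;z^2) .
\end{equation}
Two entries of the list can coincide only if $ik$ is an integer. At such a frequency there is one mode and one generalized mode linear in $t_*$. We also see that every pair of polynomials in $Z$ is the Cauchy data of a finite sum of generalized modes.

For the vector type field we choose $\alpha=\nu$, so that $\phi=z^{\mu+\nu}\Psi$. The field is admissible exactly when $\Psi$ is regular. (If $m=\lambda=0$, then $\phi$ is defined up to a constant. Condition (\ref{e: admissible}) makes $\phi$ constant at $z=0$, and we set this constant to zero.) The QNF are therefore
\begin{equation} \label{e: QNF V}
 \omega_V=\pm\sqrt{\lambda-(\mu-1)^2}-i(2j+\nu+1) .
\end{equation}

For the monopole type field we also choose $\alpha=\nu$, so that $\phi=z^{\nu-\mu}\Psi$. By Eq.\ (\ref{e: star}), $\phi$ is proportional to $z^{-2\mu-1}y^2(\dd A)_{\tau y}$, and hence $\Psi$ is regular if $A$ is admissible. Conversely, the components of $A$ along $\dd\tau$, $\dd y$ and $\dd\tau\wedge\dd y$ are constant multiples of $z^{2\mu+1}\partial_y\phi$, $z^{2\mu+1}\partial_\tau\phi$ and $z^{2\mu+3}y^{-2}\phi$. These have the form (\ref{e: admissible}) if $\Psi$ is regular. Thus
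\begin{equation} \label{e: QNF M}
 \omega_M=\pm\sqrt{\lambda-(\mu+1)^2}-i(2j+\nu+1) .
\end{equation}

\section{Quasinormal frequencies of the scalar type field}
\label{s: scalar}

We begin with $m=0$, for which $\nu=\mu$. In Eq.\ (\ref{e: substitution}) we choose $\alpha=\mu-1$, so that $Q=\Psi$ and $k^2=\lambda-\mu^2$. By Eq.\ (\ref{e: star}), the components of $F$ along $\dd\tau$, $\dd y$ and $\dd\tau\wedge\dd y$ are nonzero constant multiples of $z^{2\mu-1}\partial_yQ$, $z^{2\mu-1}\partial_\tau Q$ and $z^{2\mu+1}y^{-2}Q$. Hence $F$ is admissible exactly when $Q$ is regular, and the QNF are $\pm k-i(2j+\nu)$.

For $m>0$ we must decouple Eqs.\ (\ref{e: W}) and (\ref{e: constraint}), in which $\beta=2\mu+1$. We write $r_a=D_ar$, $\theta=D^aW_a$ and $\rho=r^aW_a$, so that $\lambda\chi=r^2\theta+\beta r\rho$. From $R_{ab}=-g_{ab}$ and Eq.\ (\ref{e: Hessian}) we get
\begin{align}
 D^b(D_bW_a-D_aW_b)&=D^bD_bW_a-D_a\theta+W_a , \\
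 \frac{\lambda}{r^2}D_a\chi&=D_a\theta+\frac{r_a}{r}\left(2\theta+\frac{\beta\rho}{r}\right)+\beta W_a+\frac{\beta}{r}\,r^bD_aW_b . \nonumber
\end{align}
When we insert these expressions in Eq.\ (\ref{e: W}), the terms $D_a\theta$ and $r^bD_aW_b$ cancel. What remains is
\begin{equation} \label{e: W reduced}
 D^bD_bW_a+\frac{\beta}{r}\,r^bD_bW_a+\frac{r_a}{r}\left(2\theta+\frac{\beta\rho}{r}\right)=\left(m^2-\beta-1+\frac{\lambda}{r^2}\right)W_a .
\end{equation}

As new variables we take the components of $W$ along the gradients of $X_\pm$, namely $u_\pm=W_aD^aX_\pm$. Explicitly,
\begin{equation} \label{e: u}
 u_+=-W_y,\qquad\qquad u_-=-2\tau y\,W_\tau-(\tau^2+y^2)W_y .
\end{equation}
For either sign, Eq.\ (\ref{e: Hessian}) gives
\begin{align}
 D^aX\,D^bD_bW_a&=D^bD_bu-2X\theta-u , \\
 D^aX\,r^bD_bW_a&=r^bD_bu-X\rho,\qquad\qquad r_aD^aX=rX . \nonumber
\end{align}
Thus, when we contract Eq.\ (\ref{e: W reduced}) with $D^aX_\pm$, all the terms with $\theta$ and $\rho$ cancel and we find
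\begin{equation} \label{e: decoupled}
 r^{-\beta}D^a\left(r^\beta D_au_\pm\right)-\left(m^2-\beta+\frac{\lambda}{r^2}\right)u_\pm=0 .
\end{equation}
The two gradients are independent everywhere, so these two equations are equivalent to Eq.\ (\ref{e: W reduced}). Therefore the massive scalar type fields correspond one to one to the pairs $(u_+,u_-)$ of solutions of Eq.\ (\ref{e: decoupled}), with no constraint between $u_+$ and $u_-$. We recover $W$ from Eq.\ (\ref{e: u}) and $\chi$ from Eq.\ (\ref{e: constraint}). We never divide by a function of the frequency, so no special frequency is lost or added.

Eq.\ (\ref{e: decoupled}) has the form (\ref{e: weighted}) with $\tilde m^2=m^2-2\mu-1$. In Eq.\ (\ref{e: substitution}) we can then take
\begin{equation}
 \alpha=\nu,\qquad\quad k^2=\lambda-\mu^2,\qquad\quad u_\pm=z^{\mu+\nu+1}\Psi_\pm .
\end{equation}
By Eq.\ (\ref{e: u}), both $\Psi_\pm$ are regular exactly when $y^{-\mu-\nu}W_\tau$ and $y^{-\mu-\nu-1}W_y$ are regular. In that case Eq.\ (\ref{e: constraint}), which reads
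\begin{equation} \label{e: chi explicit}
 \lambda\chi=\tau^2\left[\left(\partial_y-\frac{\beta}{y}\right)W_y-\left(\partial_\tau+\frac{\beta}{\tau}\right)W_\tau\right],
\end{equation}
shows that $y^{-\mu-\nu}\chi$ is regular too. Hence $A$ is admissible exactly when $\Psi_+$ and $\Psi_-$ are regular.

For a mode, our condition at infinity is no stronger than the usual Dirichlet condition, which removes the terms $y^{\mu-\nu}$ from $W_\tau$ and $\chi$. Indeed, suppose that $\Psi_+$ or $\Psi_-$ contains the solution $Z^{-\nu}$. Then $W_\tau\approx w_1y^{\mu-\nu}$ and $W_y\approx w_2y^{\mu-\nu+1}$, where the functions $w_1(\tau)$, $w_2(\tau)$ are not both zero. If $w_1=0$, Eq.\ (\ref{e: chi explicit}) gives $\lambda\chi\approx-(\mu+\nu)\tau^2w_2\,y^{\mu-\nu}$, and $\mu+\nu>0$.

Since $\partial_{t}X_\pm=\pm X_\pm$, a field of frequency $\omega$ has master functions $\Psi_\pm$ of frequencies $\omega\pm i$. So $\Psi_-$ contributes the list (\ref{e: master QNF}) shifted by $+i$, and $\Psi_+$ contributes the same list shifted by $-i$. Together with Eqs.\ (\ref{e: QNF V}) and (\ref{e: QNF M}), this gives our main result.

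\emph{Apart from the static Coulomb fields, the QNF of the $p$-form field in the black holes (\ref{e: black hole}) are exactly}
\begin{equation} \label{e: spectrum}
\begin{aligned}
 \omega_V&=\pm\sqrt{\lambda-(\mu-1)^2}-i(2j+\nu+1) &\quad&\textrm{(coclosed $p$-forms)},\\
 \omega_S&=\pm\sqrt{\lambda-\mu^2}-i(2j+\nu) &&\textrm{(coexact $(p-1)$-forms)},\\
 \omega_{S'}&=\pm\sqrt{\lambda-\mu^2}-i(2j+\nu+2) &&\textrm{(coexact $(p-1)$-forms)},\\
 \omega_M&=\pm\sqrt{\lambda-(\mu+1)^2}-i(2j+\nu+1) &&\textrm{(closed $(p-1)$-forms)}.
\end{aligned}
\end{equation}
\emph{Here $j=0,1,2,\dots$, and $\lambda$ runs with multiplicity over the Hodge eigenvalues of $\Sigma$ on the indicated forms. For $m=0$ the last two lines are absent. The multiplicity of a frequency is the number of times it appears. A term linear in $t_*$ occurs exactly when two entries from the same line and the same eigenform coincide.}

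In particular, the coincidences between $\omega_S$ and $\omega_{S'}$ give independent QNM and do not by themselves produce terms linear in $t_*$.

Stability follows from $\lambda\geq0$. For $m>0$ every damping rate is at least $\nu-|\mu|>0$. For $m=0$ the vector type rates are at least $\mu+1-|\mu-1|\geq1$, and the scalar type rates are positive because $\lambda>0$ on coexact forms. Thus all the QNM (\ref{e: spectrum}) are damped.

\section{Completeness of the quasinormal modes and decay of the field}
\label{s: decay}

We now study an arbitrary admissible solution for $t_*\geq0$. To sum over the harmonics we need estimates for Eq.\ (\ref{e: master}) that depend at most polynomially on $k$. We fix $c=1+(|\mu|+1)^2$, so that $k^2+c\geq1$ for every harmonic. For a regular solution $\Psi$, the symbol $\cN$ stands for $(1+|k|)^{N'}$ times the $C^{N'}$ norm in $Z$ of its Cauchy data at $t_*=0$. The integer $N'$ and the constants $C$ may change from line to line, but they do not depend on the harmonic.

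Let $\|\cdot\|$ be the norm of $L^2((0,1),z^{2\alpha+1}\dd z)$. An integration by parts gives $\partial_{t_*}\|h\|^2=2\re\langle\cT h,h\rangle-|h|^2_{z=1}$. We apply this identity to each term of
\begin{equation}
 E=\|\cT\Psi\|^2+\|\partial_z\Psi\|^2+(k^2+c)\|\Psi\|^2 .
\end{equation}
Using Eq.\ (\ref{e: master}) and $\cT\partial_z=\partial_z\cT-\partial_z$ we get
\begin{align}
 \partial_{t_*}E={}&2c\re\langle\cT\Psi,\Psi\rangle-2\|\partial_z\Psi\|^2 \\
 &-\left[\,|\cT\Psi-\partial_z\Psi|^2+(k^2+c)|\Psi|^2\right]_{z=1}\ \leq\ cE . \nonumber
\end{align}
By Eq.\ (\ref{e: ladder}) the same inequality holds for $\ee^{2lt_*}\cB^l\Psi$. Hence
\begin{equation} \label{e: L2 bound}
 \|\cB^l\Psi\|\leq C\cN\,\ee^{(c/2-2l)t_*},\qquad\qquad l=0,1,2,\dots
\end{equation}

To obtain pointwise bounds we use, for regular $h$, the identity
\begin{equation} \label{e: average}
 \partial_Zh(Z)=\frac14\int_0^1s^\alpha\,(\cB h)(sZ)\,\dd s .
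\end{equation}
With the Cauchy-Schwarz inequality it gives $|\partial_Zh|\leq CZ^{-(1+\alpha)/2}\|\cB h\|$. Integrating from a point of $[1/2,1]$ where $|h|\leq C\|h\|$, we get $|h|\leq CZ^{-(1+\alpha)/2}(\|h\|+\|\cB h\|)$. In the same way, a bound $|\cB h|\leq Z^{-\eta}$ with $0\leq\eta<1+\alpha$ implies $|\partial_Zh|\leq CZ^{-\eta}$, and then $|h|\leq C(1+\|h\|)Z^{-\max(\eta-1/2,\,0)}$. After finitely many steps we reach $\sup|h|\leq C\sum_{l\leq l_0}\|\cB^lh\|$, where $l_0$ depends only on $\alpha$.

Repeated differentiation of Eq.\ (\ref{e: average}) also gives $\sup|\partial_Z^Nh|\leq C\sup|\cB^Nh|$. We combine these two inequalities with Eq.\ (\ref{e: L2 bound}), applied to $\Psi$ and to its time derivatives, and find
\begin{equation} \label{e: pointwise}
 \sup_{0\leq Z\leq1}\left|\partial_{t_*}^{\,q}\partial_Z^N\Psi\right|\leq C\cN\,\ee^{(c/2-2N)t_*},\qquad\qquad q,N\geq0 .
\end{equation}
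Thus high radial derivatives decay very fast, and at late times $\Psi$ is close to a polynomial in $Z$.

Since $\Sigma$ is closed, $k$ is real and $k\geq1$ for all but finitely many harmonics. Hence the damping rates of all the harmonics together form a discrete set. Let $\gamma$ be a real number outside this set, and choose $J\geq1$ with $2J-c/2>\gamma$. Let $c_l(t_*)$ be the Taylor coefficients of $\Psi$ at $Z=0$. By Eq.\ (\ref{e: pointwise}), the coefficient $c_J$ and the difference $\Psi-\sum_{l<J}c_lZ^l$ are bounded by $C\cN\ee^{-\gamma t_*}$, and so is each of their derivatives.

The Taylor coefficients obey Eq.\ (\ref{e: triangular}). Therefore the vector $U$ with entries $c_l$ and $(\partial_{t_*}+i\omega_l^-)c_l$, $l<J$, satisfies
\begin{equation} \label{e: system}
 \partial_{t_*}U=HU+S,\qquad\qquad |\partial_{t_*}^{\,q}S|\leq C\cN\ee^{-\gamma t_*} .
\end{equation}
The matrix $H$ is triangular, its diagonal entries are the $-i\omega_l^\pm$, and its other entries do not depend on $k$. For $k\geq1$ any two diagonal entries differ by at least $2$, so the spectral projections of $H$ are bounded uniformly in $k$. The other harmonics are finite in number and need no uniform bound.

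Let $P$ be the spectral projection on the eigenvalues with real part greater than $-\gamma$, and put $U_\infty=PU(0)+\int_0^\infty\ee^{-sH}PS(s)\,\dd s$. Then
\begin{align}
 U(t_*)-\ee^{t_*H}U_\infty={}&\ee^{t_*H}(1-P)U(0)+\int_0^{t_*}\ee^{(t_*-s)H}(1-P)S(s)\,\dd s \nonumber\\
 &-\int_{t_*}^\infty\ee^{(t_*-s)H}PS(s)\,\dd s .
\end{align}
Each term on the right is bounded by $C\cN\ee^{-\gamma t_*}$, and Eq.\ (\ref{e: system}) gives the same bound for the time derivatives of the left side. The function $\ee^{t_*H}U_\infty$ defines a polynomial solution of Eq.\ (\ref{e: master}). It is a sum of generalized modes with damping rates less than $\gamma$, and $|U_\infty|\leq C\cN$.

It remains to rebuild the field. The components of $A_i$ or $F_i$ in Eq.\ (\ref{e: admissible}) are obtained from $\Psi$ by time independent differential operators with regular coefficients, which grow at most polynomially with $\lambda$. For the massive scalar type field these operators act on $\ee^{\mp t_*}\Psi_\pm$, so there we use the previous estimates with $\gamma\mp1$ in place of $\gamma$. Because the data are smooth on $\Sigma$, the numbers $\cN$ decrease faster than any power of $\lambda$. The number of eigenvalues below $\lambda$ and the $C^N$ norms of the normalized eigenforms grow only polynomially. Hence all the sums over harmonics converge absolutely, with all their derivatives.

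\emph{We conclude that for every admissible solution, and for every $\gamma>0$ that is not a damping rate,}
\begin{equation} \label{e: expansion}
 A=\sum_{-\im\omega<\gamma}\ee^{-i\omega t_*}\left(A_\omega+t_*A'_\omega\right)+O(\ee^{-\gamma t_*}) .
\end{equation}
\emph{The sum runs over the QNF (\ref{e: spectrum}), and its terms are generalized QNM. The error bound holds for the regular components in Eq.\ (\ref{e: admissible}) and for each of their derivatives, uniformly from the horizon to infinity. For $m=0$ the same is true of $F$ after we subtract a Coulomb field.}

In particular the field is $O((1+t_*)\ee^{-\gamma_0t_*})$, where $\gamma_0$ is the least damping rate. Let $\lambda_V$, $\lambda_S$, $\lambda_M$ be the lowest eigenvalues on the three classes of forms in Eq.\ (\ref{e: spectrum}). Then
\begin{align} \label{e: rate}
 \gamma_0=\nu+\min\Big\{&1-\re\sqrt{(\mu-1)^2-\lambda_V},\ \ -\re\sqrt{\mu^2-\lambda_S}, \nonumber\\
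 &1-\re\sqrt{(\mu+1)^2-\lambda_M}\Big\} ,
\end{align}
where the last entry is omitted for $m=0$. This rate is positive, and it is optimal because a QNM attains it.

The estimate (\ref{e: pointwise}) also gives completeness. Given an admissible solution, we truncate its sum over harmonics and approximate the Cauchy data of each master function in $C^{N'}$ by polynomials. By Sect.\ \ref{s: vector} the polynomial data evolve into finite sums of generalized modes, and Eq.\ (\ref{e: pointwise}) bounds the error. \emph{Thus, up to a Coulomb field, every admissible solution is a limit of finite sums of generalized QNM, with all derivatives, on every bounded interval of $t_*\geq0$.} The same approximation shows that any regular Cauchy data for the master functions produce an admissible solution.

\section{Electromagnetic field in five dimensions}
\label{s: five}

For $D=5$, $p=1$ and $m=0$ we have $\mu=\nu=1$. Suppose that the base has constant curvature $K$, and let $k_V^2$ and $k_S^2$ be the eigenvalues of $-\nabla^2$ on transverse vectors and on scalars. The corresponding Hodge eigenvalues are $k_V^2+2K$ and $k_S^2$. With the replacements (\ref{e: units}), the first two lines of Eq.\ (\ref{e: spectrum}) are the frequencies of Ref.\ \cite{GL}.

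The vector type instability considered in Ref.\ \cite{GL} requires $K=-1$ and $0<k_V^2<2$, that is, $\lambda<0$. That paper notes that this is impossible on a closed base or for rapidly decreasing harmonics, and it leaves open whether any example exists. Formal examples do exist. On hyperbolic space, with metric $(\dd x_1^2+\dd x_2^2+\dd x_3^2)/x_3^2$, the form $Y=x_3^{\,a}\,\dd x_1$ is coclosed and has Hodge eigenvalue $-a^2$, so that $k_V^2=2-a^2$.

However, no such harmonic is square integrable on a complete base. This follows from the cutoff argument of Gaffney \cite{Gaffney}. For a real function $\zeta$ of compact support, an eigenform satisfies
\begin{equation}
 \lambda\int_\Sigma\zeta^2|Y|^2=\int_\Sigma\left(|\dd(\zeta Y)|^2+|\delta(\zeta Y)|^2-|\dd\zeta|^2|Y|^2\right) .
\end{equation}
On a complete manifold we can let $\zeta\to1$ with $\sup|\dd\zeta|\to0$, and so $\lambda\geq0$ if $Y$ is square integrable. The electric field of a growing vector type mode is proportional to $Y$. Hence on every complete base these modes have infinite energy.

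We turn to the scalar type field. Here $\alpha=0$ and $k^2=\lambda-1$. The function $Q$ is proportional to $r^3F_{tr}$, and the master variable of Ref.\ \cite{GL} is $r^{-1/2}Q$. A mode behaves at infinity as $Q\approx C_1+C_2\ln r$, and its Maxwell energy is proportional to
\begin{equation}
 \int\left(\frac{|\partial_tQ|^2}{f}+f|\partial_rQ|^2+\frac{\lambda|Q|^2}{r^2}\right)\frac{\dd r}{r} .
\end{equation}
The integral converges at infinity exactly when $C_2=0$. Thus the boundary condition of Ref.\ \cite{GL}, which agrees with Eq.\ (\ref{e: admissible}), is the condition of finite energy.

The radial operator has other self-adjoint boundary conditions, as Ishibashi and Wald found in anti-de Sitter space \cite{IW}. They fix a real ratio $C_1/C_2$, and we write them as
\begin{equation} \label{e: Robin}
 Q\approx C_2\ln(r/r_c),\qquad\qquad 0<r_c<\infty .
\end{equation}
In holography a scale of this kind is interpreted as a Landau pole \cite{Hofman}. Mixed boundary conditions are known to cause instabilities in some range of their parameter \cite{Araneda}, and here we can find that range exactly.

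We put $s=-i\omega$ and $a_\pm=(1+s\pm ik)/2$. If $s$ is not a negative integer, the only mode that is smooth at the horizon is $Q=\ee^{st_*}\hypergf(a_+,a_-;1+s;1-Z)$. Since $a_++a_-=1+s$, as $Z\to0$ we have (\cite{NIST}, Eq.\ 15.8.10)
\begin{equation}
 \ee^{-st_*}Q=-\frac{\Gamma(1+s)}{\Gamma(a_+)\Gamma(a_-)}\left[\ln Z+\psi(a_+)+\psi(a_-)-2\psi(1)\right]+O(Z\ln Z) ,
\end{equation}
where $\psi$ is the digamma function. With $r_+$ restored, the condition (\ref{e: Robin}) becomes
\begin{equation} \label{e: digamma}
 \psi(a_+)+\psi(a_-)-2\psi(1)=2\ln(r_c/r_+) .
\end{equation}

We first show that every root with $\re s>0$ is real. Writing $Q=\ee^{st}R(r)$, we have
\begin{equation}
 \frac{\dd}{\dd r}\left(\frac fr\frac{\dd R}{\dd r}\right)=\left(\frac{\lambda}{r^3}+\frac{s^2}{rf}\right)R .
\end{equation}
We multiply by $\bar R$, integrate, and take the imaginary part. The boundary term vanishes at the horizon because $R\sim(r-1)^{s/2}$, and at infinity because of Eq.\ (\ref{e: Robin}). Hence $\im s^2=0$, and $s$ is real.

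Next, the left side of Eq.\ (\ref{e: digamma}) increases strictly to infinity for $s\geq0$. For $0<\lambda\leq1$ the numbers $a_\pm$ are positive, and $\psi'>0$ on the positive axis. For $\lambda>1$ the derivative in $s$ is $\re\psi'(a_+)$. The function $\re\psi'(w)$ is harmonic in $\re w\geq1/2$ and tends to zero at infinity. By the reflection formula it equals $\pi^2/(2\cosh^2\pi x)$ at $w=1/2+ix$, so it is positive by the minimum principle.

It only remains to evaluate the left side at $s=0$, for which we use the series of $\psi$. \emph{With the boundary condition (\ref{e: Robin}), a scalar type harmonic has a growing mode if and only if}
\begin{equation} \label{e: threshold}
 2\ln\frac{r_c}{r_+}>G(\lambda)=\sum_{l=0}^\infty\left[\frac{2}{l+1}-\frac{2l+1}{l(l+1)+\lambda/4}\right],\qquad \lambda=\frac{k_S^2L^2}{r_+^2} .
\end{equation}
\emph{In that case it has exactly one, and its frequency is purely imaginary.}

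In the terms with $l\geq1$ we use $1/(x+\lambda/4)\geq1/x-\lambda/(4x^2)$ with $x=l(l+1)$. The resulting sums telescope, and we obtain
\begin{equation}
 G(\lambda)\leq1-\frac4\lambda+\frac\lambda4 .
\end{equation}
For fixed $L$, $r_c$ and $k_S$, this bound tends to $-\infty$ quadratically in $r_+$, while the left side of Eq.\ (\ref{e: threshold}) decreases only logarithmically. Thus each condition (\ref{e: Robin}) makes all sufficiently large black holes unstable. The condition $C_2=0$ is the only member of the self-adjoint family for which the black holes of every size are stable.

\section{Discussion}
\label{s: discussion}

We have found all the QNM of the $p$-form fields in the black holes (\ref{e: black hole}), and we have shown that they determine the late time behavior of every admissible solution. The geometry of the horizon enters only through its Hodge spectrum. The decoupling of the massive field uses only the identities (\ref{e: Hessian}), so it does not need the spacetime to be locally anti-de Sitter, or even Einstein.

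Earlier results provide checks on Eq.\ (\ref{e: spectrum}). Besides the frequencies of Ref.\ \cite{GL}, for $D=3$ and $p=1$ it gives $\pm\sqrt\lambda-i(2j+m)$ and $\pm\sqrt\lambda-i(2j+m+2)$. These are the BTZ frequencies of Ref.\ \cite{BSS} for the two helicities together. For $p=1$ the values $\omega_S$ agree with the poles of the longitudinal two-point function of Ref.\ \cite{Ahn}.

The harmonic forms of $\Sigma$ produce purely damped modes. Their frequencies do not depend on the metric of $\Sigma$, and their number is fixed by the Betti numbers $b_p$ and $b_{p-1}$. For the electromagnetic field in five dimensions a harmonic one-form has $k=0$. If $b_1\neq0$, as for the torus, the expansion therefore contains terms $t_*\ee^{-4\pi T_H(j+1)t_*}$ in physical units.

For the Proca field the constant function gives $\lambda_M=0$, and the corresponding monopole mode attains the lower bound $\nu-|\mu|$. In terms of the Hawking temperature, the optimal decay rate of the Proca field is thus
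\begin{equation}
 2\pi T_H\left(\sqrt{m^2L^2+\frac{(D-3)^2}{4}}-\frac{D-3}{2}\right)
\end{equation}
for every closed oriented horizon. For the electromagnetic field in five dimensions it is $2\pi T_H\big(1-\re\sqrt{1-k_1^2L^2/r_+^2}\big)$, where $k_1^2$ is the first nonzero eigenvalue of the scalar Laplacian of the base.

Our results concern test fields. The expansion (\ref{e: expansion}) is proved for closed horizons and for the boundary condition (\ref{e: admissible}). It is an asymptotic expansion, and we make no claim about its convergence as $\gamma\to\infty$ or about the least number of derivatives of the data that it requires.

\end{document}
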